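\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{\boldmath Measuring the phase left open by rare B decays with
$\mu^+\mu^-\to tc$ at future lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The decays $b\to s\mu^+\mu^-$ fix the sum $C^{bs}_{LL}$ of the singlet and triplet
semileptonic coefficients of the Standard Model effective field theory, but not their
difference $C^{tc}_{LL}$. Existing muon collider studies probe this difference, but
cannot tell the coefficients from their complex conjugates. We remove this ambiguity.
At next-to-leading logarithmic electroweak accuracy, the exclusive
$\mu^+\mu^-\to c\bar t$ amplitude is proportional to $C^{tc}_{LL}+r\,C^{bs}_{LL}$.
We obtain $r$ in closed form and find $\im r\simeq0.14$ at 10 TeV. The resulting
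top--antitop asymmetry is 27\% for left-handed coefficients of equal size and maximal
relative phase, and it can reach 100\%. Together with the charge-blind rates, it
determines $C^{tc}_{LL}/C^{bs}_{LL}$ uniquely, without beam polarization. For a
lepton-universal fit to B decays and $C^{tc}_{LL}=\pm iC^{bs}_{LL}$, an analytic
estimate separates the two conjugate solutions by about $6\sigma$ with 10 ab$^{-1}$.
For any set of heavy $S_1$, $S_3$ and $U_1$ leptoquarks with left-handed couplings, we
also obtain the projected limit $|C^{tc}_{LL}|/\Lambda^2\lesssim3.5\times10^{-5}$
TeV$^{-2}$, twice as strong as the best direct projection.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Rare B decays are sensitive to new interactions at scales of tens of TeV. The ratios
$R_K$ and $R_{K^*}$ now agree with the Standard Model (SM), but the rates and angular
distributions of $b\to s\mu^+\mu^-$ decays still allow sizable shifts $c_9$, $c_{10}$
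in the coefficients of
\begin{equation}
O_9=(\bar s\gamma_\mu P_Lb)(\bar\mu\gamma^\mu\mu),\qquad
O_{10}=(\bar s\gamma_\mu P_Lb)(\bar\mu\gamma^\mu\gamma_5\mu).
\end{equation}
In the Standard Model effective field theory (SMEFT), these two operators descend from
three. One complex combination, $C^{tc}_{LL}$, is left undetermined, and it is the one
that identifies the weak isospin of the mediators.

A multi-TeV muon collider can test the same interactions in scattering. The process
$\mu^+\mu^-\to bs$ was analyzed in Ref.~\cite{AGP}. Sun, Yan, Zhao and Zhao~\cite{SYZZ}
proposed $\mu^+\mu^-\to tc$ as a probe of the missing combination. With 10 ab$^{-1}$ at
$\sqrt s=10$ TeV, they found $|C^{tc}_{LL}|<1.8\times10^{-2}$ at $2\sigma$ for a
reference scale $\Lambda=10$ TeV. The process was studied further in
Refs.~\cite{ABL,BJNS,AF}. The strongest direct projection we know of,
$7\times10^{-3}$, comes from the leading-order analysis of semileptonic top decays by
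Airen and Franceschini~\cite{AF}. The most complete treatment is that of Glioti,
Marzocca and Wulzer~\cite{GMW}. They resum the electroweak double logarithms (DL)
following Ref.~\cite{CGRRW}, and add the charged final states produced by $W$ emission.

At tree level and at DL accuracy, the $t\bar c$ and $c\bar t$ rates are equal. Every
rate is also unchanged when the coefficients are complex conjugated. For real $c_9$ and
$c_{10}$, these analyses therefore leave a two-fold ambiguity in $C^{tc}_{LL}$ at any
luminosity, and they respond to its imaginary part only at second order.

Resolving the ambiguity with a rate asymmetry requires a CP-even phase~\cite{ABES}. We
show that $W$ exchange supplies a large one, through
$\mu^+\mu^-\to s\bar b\to c\bar t$ and $\mu^+\mu^-\to\nu\bar\nu\to c\bar t$. The
anomalous dimension that contains this phase is known from SM four-fermion
processes~\cite{KMPS,CKM,CFKM}, and one-loop Sudakov corrections to four-fermion
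operators were studied in Ref.~\cite{EFetal}. To our knowledge, the CP asymmetry that
it induces in flavor-changing production has not been considered before.

The new results of this work are the following.
1) We give the mixing of $C^{bs}_{LL}$ into the $tc$ amplitude in closed form, at
next-to-leading logarithmic (NLL) accuracy and with its one-loop absorptive part.
2) We derive a large top--antitop asymmetry, and an explicit inversion from the measured
rates to the complex ratio $C^{tc}_{LL}/C^{bs}_{LL}$.
3) We resum the leading logarithms of the asymmetry when radiation is not vetoed, and
find that most of it survives.
4) For leptoquark models, we apply a known positivity argument~\cite{RR,AGLZ} to
strengthen the limit of Ref.~\cite{SYZZ} by a factor of five and that of
Ref.~\cite{AF} by a factor of two.

Section~\ref{Sec:EFT} contains the matching and the evolution of the amplitudes. In
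section~\ref{Sec:NP} we derive the asymmetry and the inversion, and apply them to new
physics models. Section~\ref{Sec:result} treats real radiation and estimates the
sensitivity. Section~\ref{Sec:conc} summarizes the results and their limitations. The
appendices give the one-loop amplitude, two checks of it, and the evolution of the
density matrix.

\section{Matching and running of the four-fermion amplitudes}
\label{Sec:EFT}

We keep the three operators of Ref.~\cite{SYZZ},
\begin{align}
\Lambda^2\mathcal L={}&C^{(1)}_{lq}(\bar l_2\gamma^\mu l_2)(\bar q_2\gamma_\mu q_3)
+C^{(3)}_{lq}(\bar l_2\gamma^\mu\tau^Il_2)(\bar q_2\gamma_\mu\tau^Iq_3)\nonumber\\
&+C_{qe}(\bar e_2\gamma^\mu e_2)(\bar q_2\gamma_\mu q_3)+\text{h.c.},
\end{align}
with $\Lambda=10$ TeV and complex coefficients defined at $\mu=\sqrt s$. We abbreviate
\begin{equation}
C_u\equiv C^{tc}_{LL}=C^{(1)}_{lq}-C^{(3)}_{lq},\qquad
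C_d\equiv C^{bs}_{LL}=C^{(1)}_{lq}+C^{(3)}_{lq},\qquad z=\frac{C_u}{C_d}.
\end{equation}
The doublets are taken in the up-quark mass basis, and all fermion masses except $m_t$
are neglected. The SM then conserves CP and each quark generation number, and it has no
$tc$ amplitude.

If the $23$ entries dominate the rotation to the down-quark basis, the tree-level
matching to B decays is
\begin{equation}
C_d=\mathcal N\Lambda^2(c_9-c_{10}),\quad C_{qe}=\mathcal N\Lambda^2(c_9+c_{10}),\quad
\mathcal N=\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{e^2}{16\pi^2},
\label{match}
\end{equation}
with $|\mathcal N|\Lambda^2\simeq0.08$.\footnote{The matching in Ref.~\cite{SYZZ} has an
extra factor $1/2$, and the cross section printed there is a quarter of the Born limit of
Eq.~(\ref{xsec}). Our normalization reproduces Eq.~(18) of Ref.~\cite{AGP}.}
We use Eq.~(\ref{match}) only to choose benchmarks. For that purpose we ignore the
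factor $V_{cs}\simeq0.97$ and the running of the coefficients, which are effects of a
few percent.

Consider the exclusive process, in which massive bosons and hard photons are
vetoed~\cite{CGRRW}. Label the $\mu^-$, $\mu^+$, quark and antiquark by $1,2,3,4$. Let
$\theta$ be the angle between the $\mu^-$ and the quark, and define
\begin{equation}
x=\frac{1-\cos\theta}{2},\qquad y=\frac{1+\cos\theta}{2},\qquad
L=\ln\frac{s}{m_W^2},\qquad \alpha_2=\frac{g^2}{4\pi}.
\end{equation}
We use the factorization of Refs.~\cite{CKM,CFKM}, which holds at fixed angle up to
power corrections in $m_W^2/s$ and $m_t^2/s$. A hard amplitude $H$ is computed in the
unbroken theory at $\mu=\sqrt s$. It is evolved by $\ud H/\ud\ln\mu=\Gamma H$ and then
matched to the broken theory. For four doublets, the $SU(2)$ part of the one-loop
anomalous dimension is
\begin{equation}
\Gamma=-\frac{2\alpha_2}{\pi}\left(T_{12}L_s+T_{13}L_t+T_{14}L_u\right)
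-\frac{9\alpha_2}{4\pi},
\label{Gamma}
\end{equation}
where $T_{ij}=\mathbf T_i\cdot\mathbf T_j$, $L_s=\ln(s/\mu^2)-i\pi$,
$L_t=\ln(xs/\mu^2)$ and $L_u=\ln(ys/\mu^2)$. The hypercharge, QCD and top Yukawa terms
are multiples of the identity in isospin space.

In the one-loop matching to the broken theory, the collinear factors and the neutral
boson exchanges only rescale the amplitude of a given final state. The top mass and
width enter through the collinear factors. Soft $W^\pm$ exchange is proportional to
$\ln(m_W^2/\mu^2)$ and vanishes at $\mu=m_W$. With this choice of matching scale, all
isospin mixing comes from $H$ and $\Gamma$.

We now compute the matrices $T_{ij}$. On the structures $1\otimes1$ and
$\tau^I\otimes\tau^I$, the operator $T_{12}$ has eigenvalues $-3/4$ and $1/4$. The
operator $T_{13}$ acts as $M\otimes N\to-\frac14M\tau^a\otimes\tau^aN$, so that
\begin{equation}
1\otimes1\to-\tfrac14\,\tau^I\otimes\tau^I,\qquad
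\tau^I\otimes\tau^I\to-\tfrac34\,1\otimes1-\tfrac12\,\tau^I\otimes\tau^I .
\end{equation}
Isospin conservation gives $T_{12}+T_{13}+T_{14}=-3/4$. On the vector $(C_u,C_d)^T$ we
then have
\begin{gather}
T_{13}=\frac X2-\frac14,\qquad T_{14}=\frac Y2-\frac14,\qquad
T_{12}=-\frac{X+Y}2-\frac14,\label{Tij}\\
X=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}-1&1\\0&1\end{pmatrix},\qquad X^2=Y^2=1,\quad XY+YX=-1 .
\label{XY}
\end{gather}

The traceless part of $\Gamma$ is $-(\alpha_2/\pi)[(\ln x+i\pi)X+(\ln y+i\pi)Y]$. It
depends on $\mu$ only through $\alpha_2$, so no path ordering is needed. Up to a scalar
factor, the evolution from $\sqrt s$ to $m_W$ is
\begin{equation}
\exp\left\{\eta\left[(\ln x+i\pi)X+(\ln y+i\pi)Y\right]\right\},\qquad
\eta=\int_{m_W}^{\sqrt s}\frac{\ud\mu}{\mu}\frac{\alpha_2}{\pi}
=\frac{12}{19}\ln\frac{\alpha_2(m_W)}{\alpha_2(\sqrt s)} .
\end{equation}
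Appendix~\ref{app:hard} shows that the traceless one-loop correction to $H$ is
\begin{equation}
a\left[(\ln^2x-3\ln x-3i\pi)X+(\ln^2y-3i\pi)Y\right],\qquad
a=\frac{\alpha_2(\sqrt s)}{4\pi}.
\label{H1}
\end{equation}
Moving this term into the exponent changes the result only at order $\alpha_2^2L$, which
is beyond NLL. The mixing matrix is therefore $\exp(\omega_xX+\omega_yY)$, with
\begin{equation}
\omega_x=(\eta-3a)\ln x+a\ln^2x+i\delta,\quad
\omega_y=\eta\ln y+a\ln^2y+i\delta,\quad \delta=\pi(\eta-3a).
\label{omega}
\end{equation}
By Eq.~(\ref{XY}), the square of the exponent is the scalar
$\Omega^2=\omega_x^2-\omega_x\omega_y+\omega_y^2$. Hence
\begin{equation}
e^{\omega_xX+\omega_yY}=\cosh\Omega+\frac{\sinh\Omega}{\Omega}
\begin{pmatrix}\omega_x-\omega_y&\omega_y\\ \omega_x&\omega_y-\omega_x\end{pmatrix}.
\end{equation}
The first row gives the left-handed $c\bar t$ amplitude,
\begin{equation}
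\mathcal M(c\bar t)\propto F_L(\theta)\left[C_u+r(\theta)\,C_d\right],\qquad
r=\frac{\omega_y}{\Omega\coth\Omega+\omega_x-\omega_y},
\label{main}
\end{equation}
where $F_L$ collects the factors that do not depend on the Wilson coefficients. The
second row gives the $s\bar b$ amplitude.

The SM corrections conserve CP. The $t\bar c$ amplitude therefore has the same $F_L$ and
the same $r$, with $C_{u,d}$ replaced by $C_{u,d}^*$. The operator $\mathcal O_{qe}$ has
only one isospin structure, so its amplitude is just rescaled by a factor $F_R$.

At 10 TeV we take $\alpha_2^{-1}(m_W)=29.52$ and $\alpha_2^{-1}(\sqrt s)=31.95$. Then
$\eta=0.0500$, $a=0.00249$ and $\delta=0.134$. Table~\ref{table:r} lists the values of
$r$. Appendix~\ref{app:unit} rederives its one-loop imaginary part directly in the
broken theory.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\theta$ & $20^\circ$ & $60^\circ$ & $90^\circ$ & $120^\circ$ & $160^\circ$\\
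\hline
$\rho\equiv\re r$ & $-0.003$ & $-0.015$ & $-0.034$ & $-0.062$ & $-0.127$\\
$\kappa\equiv\im r$ & $0.152$ & $0.140$ & $0.134$ & $0.127$ & $0.116$\\
\hline
\end{tabular}
\caption{The mixing parameter of Eq.~(\ref{main}) at $\sqrt s=10$ TeV. At tree level and
at DL accuracy, $r=0$.\label{table:r}}
\end{table}

\section{The Charge Asymmetry and New Physics Models}
\label{Sec:NP}

The exclusive cross section that follows from Eq.~(\ref{main}) is
\begin{equation}
\frac{\ud\sigma(c\bar t)}{\ud\cos\theta}=\frac{3s}{32\pi\Lambda^4}
\left[y^2|F_L|^2|C_u+rC_d|^2+x^2|F_R|^2|C_{qe}|^2\right].
\label{xsec}
\end{equation}
For $t\bar c$ one replaces $r$ by $r^*$, because $|C_u^*+rC_d^*|=|C_u+r^*C_d|$.
Expanding the squares gives
\begin{align}
|C_u+r^*C_d|^2+|C_u+rC_d|^2&=2|C_u+\rho C_d|^2+2\kappa^2|C_d|^2,\label{sum}\\
|C_u+r^*C_d|^2-|C_u+rC_d|^2&=4\kappa J,\label{diff}
\end{align}
where
\begin{equation}
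J=\im(C_u^*C_d)=2\,\im\big(C^{(1)*}_{lq}C^{(3)}_{lq}\big)=-|C_d|^2\,\im z .
\end{equation}
The quantity $J$ is CP-odd and is invariant under rephasing of the quark fields.

Eq.~(\ref{sum}) shows that no choice of $C_u$ removes the exclusive $tc$ signal when
$C_d\neq0$. A suitable $C_u$ can cancel the rescattering term in one of the two
conjugate channels, but not in both. The flat direction $C^{(1)}_{lq}=C^{(3)}_{lq}$ of
the tree-level and DL exclusive rates is thus closed.

Eq.~(\ref{diff}) gives the charge asymmetry. For $C_{qe}=0$ the factor $F_L$ cancels at
each angle, and
\begin{equation}
\mathcal A_t=\frac{\ud\sigma(t\bar c)-\ud\sigma(c\bar t)}
{\ud\sigma(t\bar c)+\ud\sigma(c\bar t)}
=\frac{-2\kappa\,\im z}{|z+\rho|^2+\kappa^2}.
\label{At}
\end{equation}
The Born distribution has mean $y=3/4$, which corresponds to $\theta=60^\circ$. At this
angle $|\mathcal A_t|=0.27$ for $z=\pm i$ and $0.52$ for $z=\pm i/2$. The asymmetry
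equals $+1$ at $z=-r$ and $-1$ at $z=-r^*$. A nonzero $C_{qe}$ adds to the denominator
only.

We can now solve for $z$. Suppose that $|C_d|\neq0$ and $|C_{qe}|$ are known, for
example from B decays. By Eq.~(\ref{xsec}), the $t\bar c$ and $c\bar t$ rates measure
\begin{equation}
R_+=|z+r^*|^2,\qquad R_-=|z+r|^2 .
\end{equation}
The charged final states of Ref.~\cite{GMW} measure $R_0=|z-\frac12|^2$, as shown in
Eq.~(\ref{charged}) below. These are three circles whose centers are not collinear.
Subtracting their equations gives
\begin{equation}
\im z=\frac{R_--R_+}{4\kappa},\qquad
\re z=\frac{\frac12(R_++R_-)-R_0+\frac14-|r|^2}{1+2\rho}.
\label{invert}
\end{equation}
The solution is unique, and it is linear in the rates for every $z$. Once B decays
supply $C_d$ and $C_{qe}$, all three complex SMEFT coefficients are fixed, with
$C^{(1,3)}_{lq}=C_d(1\pm z)/2$.

Without the charge asymmetry, only $(\im z)^2$ is accessible. Near real $z$, the
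statistical error on $\im z$ then falls as the inverse fourth root of the luminosity.
With Eq.~(\ref{invert}) it falls as the inverse square root.

We apply these results to the four models of Ref.~\cite{SYZZ} and to their mixtures.
All mediators are assumed to be much heavier than $\sqrt s$, and the leptoquarks couple
to doublets only. For a scalar leptoquark of mass $M$ with couplings $\lambda_i$ to
$q_il_2$, we write $k^{ij}=\Lambda^2\lambda_i^*\lambda_j/(2M^2)$ and $k=k^{23}$. The
tree-level matching is taken from Refs.~\cite{SYZZ,GMV}.

\begin{enumerate}
\item[Model I] A $Z'$ boson gives $z=1$.
\item[Model II] A scalar triplet $S_3$ gives $(C_u,C_d)=(k_3,2k_3)$, so $z=1/2$.
\item[Model III] A scalar singlet $S_1$ gives $(C_u,C_d)=(k_1,0)$.
\item[Model IV] A vector singlet $U_1$ gives $z=0$. Its exclusive $tc$ rate does not
vanish. It is $|r|^2\simeq2\%$ of the Model I rate with the same $C_d$ and $C_{qe}=0$.
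\item[Model V] Any number of $S_1$, $S_3$ and $U_1$ fields are present. The simplest
case is $S_1+S_3$~\cite{CMO}, for which
\begin{equation}
z=\frac12\left(1+\frac{k_1}{k_3}\right),\qquad J=2\,\im(k_1^*k_3).
\end{equation}
Here $z$ can take any complex value at fixed $c_9$ and $c_{10}$.
\end{enumerate}

Models I--IV all have $J=0$. Within this set of models, a nonzero asymmetry would
establish two kinds of mediator and a new source of CP violation.

The coefficient $C_u$ also enters $b\to s\nu_\mu\bar\nu_\mu$, where the SM coefficient
has modulus close to $1$ in our units~\cite{BGNS}. A component $|C_u|\le0.15$ in
quadrature with the SM term changes that rate by about 2\% at most. The neutrino modes
therefore do not exclude the values used below.

\section{Signature of the $tc$ charge asymmetry at future muon colliders}
\label{Sec:result}

\subsection{Cross sections with electroweak radiation}

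A detector cannot veto every $W$ and $Z$ boson. We therefore also consider the
semi-inclusive rates of Ref.~\cite{CGRRW}, in which any soft radiation is allowed. Define
\begin{equation}
w=\frac{\alpha_2(m_W)}{4\pi}L^2=0.251,\qquad p=\frac{1-e^{-w}}2=0.111,\qquad
\bar p=1-p .
\end{equation}
Let $P$ be the left-handed rate divided by the Born rate for a unit coefficient.
Appendix~\ref{app:dm} gives the charge-averaged DL results
\begin{align}
P(tc)&=(\bar p^4+p^4)|C_u|^2+2p^2\bar p^2\left(|C_d|^2+|C_u-C_d|^2\right),
\label{neutral}\\
P(ts)=P(bc)&=p\bar p\,(p^2+\bar p^2)\,|C_d|^2\left(2|z-\tfrac12|^2+\tfrac32\right).
\label{charged}
\end{align}
These are special cases of the formulas of Refs.~\cite{CGRRW,GMW}. In
Eq.~(\ref{charged}) we omit the SM amplitude of order $V_{cb}$, which shifts the
coefficients by a known amount.

The CP-odd part is new. Summing the terms $\alpha_2L\,(\alpha_2L^2)^n$ to all orders,
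we find
\begin{equation}
P(t\bar c)-P(c\bar t)=P(s\bar b)-P(b\bar s)
=2\alpha_2L\,J\,e^{-2w}\int_0^1\ud\xi\,e^{-w\xi^2}.
\label{semi}
\end{equation}
The charged final states have no asymmetry at this order.

The factor that multiplies $2\alpha_2LJ$ in Eq.~(\ref{semi}) equals $0.56$. In the
exclusive rate, at the same accuracy, it is replaced by the Sudakov factor~\cite{CGRRW}
\begin{equation}
D=\exp\Big\{-\frac{L^2}{16\pi^2}\sum_{i=1}^4\big[g^2T_i(T_i+1)+g'^2Y_i^2\big]\Big\}.
\label{sud}
\end{equation}
With $g^2=0.426$ and $g'^2=0.128$, this is $D_L=0.452$ for four doublets and $D_R=0.588$
for $\mathcal O_{qe}$. Dropping the veto thus increases the rate difference. It
increases the total rate somewhat more, and for $z=\pm i$ the asymmetry moves from
$0.27$ to about $0.23$. The effect does not depend on an efficient veto.

\subsection{Counting analysis}

We estimate the sensitivity at $\sqrt s=10$ TeV with 10 ab$^{-1}$, using the inputs of
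Ref.~\cite{GMW}. The acceptance is $20^\circ<\theta<160^\circ$, which keeps 91\% of the
signal. The Born yield of $t\bar c+c\bar t$ for a unit coefficient is then
$N_0=1.41\times10^6$. We use two of their exclusive categories:
\begin{itemize}
\item top and charm tags, with efficiency $\epsilon_1=0.6\times0.5$ and background
$B_1=450$;
\item top and light-jet tags, with $\epsilon_2=0.6\times0.36$ and $B_2=1600$.
\end{itemize}
These backgrounds were computed at DL accuracy, so we set $|F_{L,R}|^2=D_{L,R}$ to
match. Since $r$ varies slowly, we fix it at $r(60^\circ)$. The total signal and the
top--antitop difference in category $k$ are
\begin{align}
S_k&=N_0\epsilon_k\left[D_L\left(|C_u+\rho C_d|^2+\kappa^2|C_d|^2\right)
+D_R|C_{qe}|^2\right],\\
\Delta S_k&=2N_0\epsilon_kD_L\,\kappa J .
\end{align}

The unpolarized initial state is CP symmetric. SM backgrounds therefore cancel in
$\Delta S_k$, whatever their normalization. If the top charge is measured in a fraction
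$Q$ of the events, the significance is
\begin{equation}
Z^2=Q\sum_{k=1,2}\frac{(\Delta S_k)^2}{S_k+B_k}.
\end{equation}
The conjugate solution predicts $-\Delta S_k$, so it is excluded at $2Z$ standard
deviations.

We take $Q=0.2$, about the fraction of top quarks that decay to an electron or a muon.
We assume that this subsample has the same efficiencies and purity as the full sample.
With these inputs, the subsample would give a $2\sigma$ limit $|C_u|<2\times10^{-2}$.
This is three times weaker than the result of the dedicated semileptonic analysis of
Ref.~\cite{AF}, so our assumption is the less optimistic of the two.

Table~\ref{table:Z} shows three benchmark points:
1) BPU, the lepton-universal best fit $c_9=-0.81$, $c_{10}=0.12$ of Ref.~\cite{AGP};
2) BP3 of Ref.~\cite{SYZZ}, $c_9=-c_{10}=-0.39$, which is kept for comparison although
the muon-specific fit of Ref.~\cite{AGP} disfavors it;
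3) BP3$'$, which is half of BP3 and is compatible with that fit.
For BPU and $|\im z|=1$, the asymmetry is a $3.3\sigma$ effect and the conjugate
solution is excluded at more than $6\sigma$. For BP3$'$, a measurement would need better
tagging or more luminosity.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
 & $|C_d|$ & $|C_{qe}|$ & $z$ & $S_1$ & $|\Delta S_1|$ & $|\mathcal A_t|$ & $Z$ &
$Z_{\rm ideal}$\\
\hline
BPU & 0.074 & 0.055 & $\pm i/2$ & 1040 & 147 & 0.14 & 2.0 & 3.7\\
    &       &       & $\pm i$   & 1820 & 294 & 0.16 & 3.3 & 5.6\\
    &       &       & $\pm2i$   & 4970 & 588 & 0.12 & 4.4 & 6.8\\
\hline
BP3 & 0.062 & 0 & $\pm i/2$ & 200  & 103 & 0.52 & 2.0 & 6.0\\
    &       &   & $\pm i$   & 750  & 206 & 0.27 & 3.0 & 6.1\\
    &       &   & $\pm2i$   & 2960 & 412 & 0.14 & 3.8 & 6.2\\
\hline
BP3$'$ & 0.031 & 0 & $\pm i$ & 190 & 52 & 0.27 & 1.0 & 3.1\\
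\hline
\end{tabular}
\caption{Analytic estimates for 10 ab$^{-1}$ at 10 TeV with $Q=0.2$. The yields are
quoted before charge tagging. The last column assumes unit efficiency and no background,
with the same $Q$.\label{table:Z}}
\end{table}

\subsection{The bound on $C^{tc}_{LL}$ in leptoquark models}

If no signal is seen, Models II--V allow a stronger limit on $|C_u|$ than the direct
search gives. Bounds on flavor-changing coefficients from flavor-conserving ones were
derived in Ref.~\cite{RR} and applied to $tc\ell\ell$ operators in Ref.~\cite{AGLZ}.
Flavor-conserving dijet rates at a muon collider were used to probe single leptoquarks
in Ref.~\cite{Azatov}. Here we apply the argument to arbitrary mixtures.

Since $U_1$ does not contribute to $C_u$, the flavor matrix is $C_u^{ij}=\sum_nk_n^{ij}$,
summed over all scalars. The Cauchy--Schwarz inequality gives
\begin{equation}
|C_u|^2\le C_u^{cc}\,C_u^{tt},\qquad C_u^{cc},\,C_u^{tt}\ge0 .
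\label{CS}
\end{equation}

The diagonal entries interfere with the SM. We use units in which the contact amplitude
is $Cs/\Lambda^2$. For the lepton and quark chiralities $LL$, $RR$, $LR$ and $RL$, the
SM amplitudes for an up-type quark are
\begin{equation}
-A_0,\quad-\tfrac23g'^2,\quad-\tfrac13g'^2,\quad-\tfrac16g'^2,\qquad
A_0=\frac{g^2}4+\frac{g'^2}{12}=0.117 .
\end{equation}
Their Sudakov factors from Eq.~(\ref{sud}) are $0.452$, $0.805$, $0.618$ and $0.588$.
This gives 9480 exclusive events per flavor, of which a fraction $f=0.46$ is $LL$.
Double tagging leaves 3410 $t\bar t$ and 2370 $c\bar c$ events. The corresponding yields
of Ref.~\cite{GMW}, which include mistags, are 3500 and 2500.

Put $v_q=C_u^{qq}s/(A_0\Lambda^2)$. The yield of flavor $q$ falls by the fraction
$f\Delta_q$, where $\Delta_q=v_q(2-v_q)$. We keep the small mistag components fixed,
since other categories measure them. With statistical errors only,
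\begin{equation}
\chi^2=f^2\left(\frac{3410^2}{3500}\Delta_t^2+\frac{2370^2}{2500}\Delta_c^2\right)
\ge1150\,\Delta_t\Delta_c .
\end{equation}
There is a second minimum near $v_q=2$, where the contact term reverses the SM
amplitude. It implies a deficit of about 15\% at 3 TeV, and we assume that a
lower-energy run excludes it.

Near the SM point, $\chi^2<4$ requires $v_q<0.05$, so that $\Delta_q\ge1.95\,v_q$. Then
$v_tv_c<9.2\times10^{-4}$, and Eq.~(\ref{CS}) gives
\begin{equation}
|C^{tc}_{LL}|\lesssim3.5\times10^{-3}\quad(2\sigma),\qquad
\Lambda/\sqrt{|C^{tc}_{LL}|}\gtrsim170\ \text{TeV}.
\label{LQ}
\end{equation}
The direct limits are $1.8\times10^{-2}$ in Ref.~\cite{SYZZ}, $7\times10^{-3}$ in
Ref.~\cite{AF}, and $1.4\times10^{-2}$ from the two categories of the previous
subsection. An independent 2\% normalization error on each diagonal rate weakens
Eq.~(\ref{LQ}) to $5\times10^{-3}$.

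\section{Summary and Discussion}
\label{Sec:conc}

At 10 TeV, $W$ exchange feeds the coefficient that governs $b\to s\mu^+\mu^-$ into the
$tc$ amplitude with a weight close to $0.14\,i$. This produces a top--antitop asymmetry
proportional to $\im(C^{(1)*}_{lq}C^{(3)}_{lq})$. With it, the program of
Ref.~\cite{SYZZ} can be completed: if B decays establish a nonzero $C^{bs}_{LL}$, a muon
collider determines both the modulus and the phase of $C^{tc}_{LL}$. The top quark is
well suited to this, because its decay lepton reveals its charge.

The results have the following limitations.
\begin{itemize}
\item Eq.~(\ref{main}) omits terms of order $\alpha_2^2L$, corrections of relative order
$\alpha_s$ from hard gluon emission, and lepton penguins of order $10^{-3}$. We have not
computed $F_{L,R}$ beyond DL accuracy. They drop out of Eq.~(\ref{At}), but they enter
the event yields and the extraction of $R_\pm$.
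\item Eq.~(\ref{semi}) has leading logarithmic accuracy only.
\item The significances are analytic estimates that use the tagging model and
backgrounds of Ref.~\cite{GMW}. We have performed no simulation. That model omits
diboson fakes, and large flavor-diagonal operators would also change $B_k$. Neither
effect produces a false asymmetry, but both would change $Z$.
\item Eq.~(\ref{LQ}) holds for Models II--V. We do not improve the model-independent
limit on $|C^{tc}_{LL}|$ in the absence of a signal.
\end{itemize}

\appendix

\section{One-Loop Hard Amplitude and SMEFT Renormalization Group Equation}
\label{app:hard}

Apart from penguins, each one-loop diagram exchanges a boson between two legs and
depends on a single invariant. The pairs $(12)$ and $(34)$ form vector currents. After
a Fierz transformation, so do $(13)$ and $(24)$, while $(14)$ and $(23)$ form scalar
bilinears. The massless vector and scalar form factors then give
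\begin{equation}
H=\Big\{1-2a\big[T_{12}(-L_s^2+3L_s+h_s)+T_{13}(-L_t^2+3L_t+h_t)
+T_{14}(-L_u^2+h_u)\big]\Big\}\,C .
\label{hard}
\end{equation}
The constants $h_{s,t,u}$ depend on the renormalization scheme. They are real, because
the diagrams are real for spacelike invariants.

Set $\mu=\sqrt s$ and insert Eq.~(\ref{Tij}). The traceless part of Eq.~(\ref{hard}) is
Eq.~(\ref{H1}) plus a real constant matrix. We absorb this matrix into the definition of
$(C_u,C_d)$. This is a change of scheme at the level of a few percent. A real matrix
multiplies $J$ by its determinant, so it cannot generate an asymmetry.

As a check, insert Eq.~(\ref{hard}) into $\ud H/\ud\ln\mu=\Gamma H$. The logarithms
cancel, and what remains is
\begin{equation}
\frac{\ud C}{\ud\ln\mu}=-\left[9a+12a(T_{12}+T_{13})\right]C=12a\,T_{14}\,C .
\end{equation}
In the Warsaw basis this reads
\begin{equation}
16\pi^2\frac{\ud C^{(1)}_{lq}}{\ud\ln\mu}=9g^2C^{(3)}_{lq},\qquad
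16\pi^2\frac{\ud C^{(3)}_{lq}}{\ud\ln\mu}=3g^2C^{(1)}_{lq}-6g^2C^{(3)}_{lq}.
\end{equation}
These are the known non-penguin $SU(2)$ terms of the SMEFT equations~\cite{AJMT}.

\section{The Rescattering Phase from Unitarity}
\label{app:unit}

The contact interaction acts only in the partial wave with angular momentum one. At one
loop, unitarity multiplies it by $1+i(t_{\rm in}+t_{\rm out})$. Here $t_{\rm in}$ and
$t_{\rm out}$ are the partial-wave amplitudes for rescattering of the lepton pair and of
the quark pair.

The coefficient $C_d$ reaches the $c\bar t$ state in two ways. One is
$\mu^+\mu^-\to\nu_\mu\bar\nu_\mu$ followed by the contact interaction. The other is the
contact interaction followed by $s\bar b\to c\bar t$. In both cases the $t$-channel $W$
amplitude is
\begin{equation}
\mathcal M_W=-2g^2(T_{12})_{ud}\,\frac{1-x'}{x'+m_W^2/s},\qquad (T_{12})_{ud}=-\frac12,
\end{equation}
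where $x'=(1-\cos\theta')/2$ and $\theta'$ is the rescattering angle. The sign is that
of a force which attracts in the isosinglet channel. Projecting with $d^1_{11}=1-x'$
gives, for $s\gg m_W^2$,
\begin{equation}
t_{\rm in}=t_{\rm out}=\frac{g^2}{16\pi}\int_0^1\ud x'\,\frac{(1-x')^2}{x'+m_W^2/s}
=\frac{\alpha_2}4\left(L-\frac32\right).
\end{equation}
Hence $\im r=\frac12\alpha_2(L-\frac32)$ at one loop. At fixed coupling
$\eta=\alpha_2L/2\pi$, and Eq.~(\ref{omega}) gives the same value for $\delta$,
including the constant.

The transition $\mu^+\mu^-\to\nu\bar\nu$ also has an $s$-channel amplitude
$\frac12(g^2-g'^2)(1-x')$. This is the cut of the lepton penguin. It adds
$(g^2-g'^2)/96\pi\simeq10^{-3}$ to $\im r$ for each lepton flavor that has the contact
interaction, and we neglect it.

\section{Evolution Equation for the Density Matrix}
\label{app:dm}

Treat the four legs as incoming doublets, converting antidoublets with the real matrix
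$i\tau^2$, and let $m_i=\pm1$ be the eigenvalue of $\tau^3_i$. Let $\mathcal D$ be the
isospin density matrix of the hard legs, summed over radiation. Its diagonal elements
are the rates $P$. The state $\mu^-\mu^+\to$ (up quark, up antiquark) has
$m=(-,+,-,+)$.

Introduce a cutoff $\mu$ on the transverse momentum of the radiation, and put
$\ell=\ln(s/\mu^2)$. Expand $\mathcal D$ in products of Pauli matrices, and let $n$
count the legs on which a term acts nontrivially. At fixed coupling, the evolution from
$\ell=0$ to $\ell=L$ is
\begin{equation}
\frac{\ud\mathcal D}{\ud\ell}=-\frac{\alpha_2}{2\pi}\,\ell\,n\,\mathcal D
-i\alpha_2\,[T_{12},\mathcal D].
\label{dm}
\end{equation}
The first term is the DL kernel of Refs.~\cite{CCC,CGRRW}. The second is the imaginary
part of Eq.~(\ref{Gamma}), ordered in the same variable, as in the resummation of
super-leading logarithms~\cite{FKS,BNSS}. It keeps this form after any number of
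emissions. Indeed, by isospin conservation, the sum of $T_{ij}$ over all outgoing pairs
equals $T_{12}$ plus a multiple of the identity.

Without the commutator, each term of $\mathcal D$ is multiplied by $e^{-nw}$. On the
diagonal, this flips each $m_i$ independently with probability $p$. The six Born
configurations form three pairs related by $m\to-m$, with weights $|C_u|^2$, $|C_d|^2$
and $|C_u-C_d|^2$. Counting flips gives Eq.~(\ref{neutral}). A charged configuration is
one flip away from one member of each pair and three flips away from the other. This
gives Eq.~(\ref{charged}), since $1+|z|^2+|z-1|^2=2|z-\frac12|^2+\frac32$.

The Born matrices for $c\bar t$ and $t\bar c$ are complex conjugates of each other.
Their difference is imaginary, $SU(2)$ invariant and proportional to $J$. The invariants
of four doublets are
\begin{equation}
1,\qquad \tau_i\cdot\tau_j,\qquad (\tau_i\times\tau_j)\cdot\tau_k,\qquad
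(\tau_i\cdot\tau_j)(\tau_k\cdot\tau_l),
\end{equation}
and only the triple products are imaginary. The difference therefore has $n=3$ and a
vanishing diagonal, so one insertion of the commutator is needed. There are two cases.
\begin{itemize}
\item A triple product that contains only one of the legs 1 and 2 becomes a multiple of
$(\tau_1\times\tau_2)\cdot(\tau_3\times\tau_4)$. Its diagonal vanishes, so it does not
contribute.
\item A triple product that contains both becomes a multiple of
$(\tau_1-\tau_2)\cdot\tau_k$ with $k=3$ or $4$, which has $n=2$.
\end{itemize}
An insertion at $\ell=\xi L$ thus carries the weight $e^{-3w\xi^2}e^{-2w(1-\xi^2)}$.

The normalization follows by switching off the first term of Eq.~(\ref{dm}). The rate
difference is then Eq.~(\ref{diff}) with $\kappa=\alpha_2L/2$, which equals
$2\alpha_2LJ$. In the same limit the diagonal must vanish unless $\sum_im_i=0$. The two
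surviving structures therefore combine into $(m_1-m_2)(m_3-m_4)$. This vanishes for
charged final states and has opposite signs for up-type and down-type quarks. Averaging
the weight over $0\le\xi\le1$ gives Eq.~(\ref{semi}).

\end{document}
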